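# Concentration correlations of heavy particles in a random velocity field with Lagrangian statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy particles are considered in Olla's random velocity field, whose eddies are advected by the flow and live for a fraction $1/\rho$ of their turn-over time. The pair correlation is proved to be $1+\rho^{-2}G+O(\rho^{-4})$ at fixed spectral cut-offs, for any Stokes time, settling velocity and uniform random sweep. The function $G$ obeys a diffusion equation with an explicit source. For Kolmogorov scaling, its steady state is obtained across the inertial range in every dimension $d\ge2$. The local decay exponent lies strictly between $2/3$ and $4/3$. The known $-4/3$ law is only the large-separation limit, and its amplitude is found in closed form in two and three dimensions. Rapidly settling particles obey a $-1/3$ law that depends on neither the Stokes time nor the eddy lifetimes. Without gravity, the fluid velocity sampled by a particle has no bias of order $\rho^{-2}$.

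## I. Introduction

Heavy particles cluster even when the fluid carrying them is incompressible. Below the viscous scale there is a well developed theory of this effect [1–3]. In the inertial range, the Stokes time $\tau_S$ has to be compared with a continuum of eddy lifetimes, and much less is known about the pair correlation $g(r)$.

Olla [4] introduced a model suited to the problem. It has a Kolmogorov spectrum and time correlations that follow the flow, and the ratio $\rho$ of eddy turn-over time to eddy lifetime is a free parameter. An approximate treatment at large $\rho$, in two dimensions and without gravity, gave (Eq. (5.18) of [4])

$$g(r)-1\simeq 2.14\,C_{Kol}\,\bar\epsilon^{2/3}\tau_S^2\,r^{-4/3},\tag{1.1}$$

with $C_{Kol}$ the Kolmogorov constant and $\bar\epsilon$ the energy flux. This was predicted to hold down to $S_i=\rho^{-3}S$, where $S$ is the size of the eddies with lifetime $\tau_S$.

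Later work has dealt with the two ends of the range separately. Closure theories for particles that respond quickly on the scale $r$ recover the exponent $-4/3$ [5,6]. In flows that are white in time, Bec and coworkers [7,8] found a correction linear in the local Stokes number, which for Kolmogorov scaling means an exponent $-2/3$. The simulations of Matsuda, Yoshimatsu and Schneider [9] show a concentration spectrum whose slope changes inside the inertial range, and describe it by a fitted rational function. Expansions at small Kubo number allow for finite correlation times, but have been developed mainly for flows with a single scale [10]. For rapidly settling particles, the analytical results concern mainly the viscous range [11–13]. We know of no closure-free determination of $g(r)$ across the scale $S$.

Such a determination is given here, to leading order in $1/\rho$. The nonlinear, non-Gaussian dynamics of the velocity field is retained, and the remainder is estimated. The method is that of perturbed test functions [14]. Clustering first appears in its fourth order, and we identify that order by comparison with a much simpler calculation at fixed time.

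The model is set up in section II, and the equation for the pair correlation is proved in section III. Section IV solves it for isotropic flows, and section V treats Kolmogorov scaling. Sections VI and VII deal with rapid settling and with ergodic properties. Section VIII collects the results and discusses the order of the limits.

## II. The velocity field and the particles

We work in a periodic box of side $L$ in dimension $d\ge2$, and set $\lambda=1/\rho$. The fluid velocity is $\mathbf V(t)+\lambda\mathbf u(\mathbf x,t)$. The field $\mathbf u=\sum_{\mathbf k}\mathbf u_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ is real and solenoidal, and contains a finite symmetric set of nonzero wavevectors. Its modes obey

$$\mathrm d\mathbf u_{\mathbf k}=-\gamma_k\mathbf u_{\mathbf k}\,\mathrm dt-P(\mathbf k)\big[(\mathbf V+\lambda\mathbf u)\cdot\nabla\mathbf u\big]_{\mathbf k}\mathrm dt+(2\gamma_kU_k)^{1/2}P(\mathbf k)\,\mathrm d\mathbf W_{\mathbf k}.\tag{2.1}$$

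Here $P_{ij}=\delta_{ij}-k_ik_j/k^2$ and $\gamma_k,U_k>0$. The $\mathbf W_{\mathbf k}=\mathbf W_{-\mathbf k}^*$ are otherwise independent complex Wiener processes of unit variance. For $d=2$, the curl of Eq. (2.1) is a Fourier truncation of Eq. (2.7) of [4].

The uniform velocity $\mathbf V$ represents the sweep by eddies much larger than the box. With Kolmogorov scaling, such an eddy obeys a Langevin equation whose noise intensity does not depend on its size. When its size and lifetime go to infinity, its velocity becomes a Brownian motion. We therefore take $\mathbf V=\lambda\sigma\mathbf b(t)$, with $\mathbf b$ an independent Wiener process and $\sigma\ge0$ arbitrary.

A particle with velocity $\mathbf c$, settling velocity $\mathbf u_G$ and molecular diffusivity $\lambda^2\kappa\ge0$ obeys

$$\mathrm d\mathbf x=\mathbf c\,\mathrm dt+\lambda\sqrt{2\kappa}\,\mathrm d\boldsymbol\beta,\qquad \tau_S\dot{\mathbf c}=\mathbf V+\lambda\mathbf u(\mathbf x,t)+\mathbf u_G-\mathbf c,\tag{2.2}$$

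where each particle has its own Wiener process $\boldsymbol\beta$. The limit $\lambda\to0$ is taken with all the other parameters fixed.

Write $\mathbf c=\mathbf u_G+\mathbf V+\lambda\sigma\mathbf z+\lambda\mathbf v$, with $\mathrm d\mathbf z=-\mathbf z\,\mathrm dt/\tau_S-\mathrm d\mathbf b$. Pass to the frame moving with velocity $\mathbf u_G+\mathbf V+\lambda\sigma\mathbf z$. This leaves the particle separations and the law of the noise unchanged, and gives

$$\begin{aligned}
&\mathrm d\mathbf x=\lambda\mathbf v\,\mathrm dt+\lambda\sqrt{2\kappa}\,\mathrm d\boldsymbol\beta,\qquad \tau_S\dot{\mathbf v}=\mathbf u(\mathbf x,t)-\mathbf v,\\
&\mathrm d\mathbf u_{\mathbf k}=\big[(i\mathbf k\cdot\mathbf u_G-\gamma_k)\mathbf u_{\mathbf k}+\lambda\mathbf N_{\mathbf k}\big]\mathrm dt+(2\gamma_kU_k)^{1/2}P\,\mathrm d\mathbf W_{\mathbf k},
\end{aligned}\tag{2.3}$$

where $\mathbf N_{\mathbf k}=i\sigma(\mathbf k\cdot\mathbf z)\mathbf u_{\mathbf k}-P[\mathbf u\cdot\nabla\mathbf u]_{\mathbf k}$. The unbounded sweep $\mathbf V$ has dropped out, which is the effect of the Lagrangian statistics.

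At $\lambda=0$ the flow has a stationary Gaussian state. Averages in this state are written $\langle\cdot\rangle$, while $\mathrm E$ denotes averages in the full dynamics. In the Gaussian state the particle velocity is $\mathbf v=\mathbf w(\mathbf x,t)$, where

$$\mathbf w(\mathbf x,t)=\int_{-\infty}^t\frac{\mathrm dt'}{\tau_S}\,e^{-(t-t')/\tau_S}\,\mathbf u(\mathbf x,t')$$

is again solenoidal. The frequency-resolved covariance of $\mathbf u$ is

$$\hat U_{ij}(\mathbf r,\omega)=\sum_{\mathbf k}U_kP_{ij}(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}\frac{2\gamma_k}{\gamma_k^2+(\omega-\mathbf k\cdot\mathbf u_G)^2},\tag{2.4}$$

and that of $\mathbf w$ is $\hat U_{ij}/(1+\omega^2\tau_S^2)$.

At $t=0$ we draw $(\mathbf u,\mathbf w,\mathbf z)$ from the Gaussian state. The particles are placed independently and uniformly, with $\mathbf v=\mathbf w(\mathbf x,0)$. The term $\mathbf N$ conserves $\sum|\mathbf u_{\mathbf k}|^2$. Itô's formula for the powers of this sum then bounds all moments of $\mathbf u$, and hence of $\mathbf v$, uniformly in $t$, $\lambda$ and $\sigma$.

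For two particles at separation $\mathbf r=\mathbf x_1-\mathbf x_2$, the pair correlation is defined by

$$m_t(\varphi)\equiv\mathrm E\,\varphi(\mathbf r(t))=\overline{\varphi\,g(\cdot,t)},\tag{2.5}$$

where $\varphi$ is a smooth periodic function and the bar is the average over the box.

## III. The equation for the concentration correlation

### 1. Elimination of the velocities

The generator of the two-particle process is $\mathcal A+\lambda\mathcal B+\lambda^2\mathcal C$. The operator $\mathcal A$ generates the linear dynamics of the fast variables $(\mathbf u,\mathbf z,\mathbf v_1,\mathbf v_2)$ at fixed positions, and

$$\mathcal B=\sum_{a=1,2}\mathbf v_a\cdot\nabla_a+\sum_{\mathbf k}\mathbf N_{\mathbf k}\cdot\frac{\partial}{\partial\mathbf u_{\mathbf k}},\qquad \mathcal C=\kappa(\nabla_1^2+\nabla_2^2).$$

Under a change of sign of all the fast variables, $\mathcal A$ and $\mathcal C$ are even and $\mathcal B$ is odd.

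Consider finite sums $F$ of products of three factors: a monomial in the fast variables, a plane wave in $\mathbf x_1,\mathbf x_2$, and a derivative of $\varphi(\mathbf r)$. We require $F$ to be invariant under a joint translation of flow and particles. This class is preserved by $\mathcal A$, $\mathcal B$ and $\mathcal C$.

The fast dynamics is linear and stable. Therefore $e^{t\mathcal A}F$ stays in a finite-dimensional space of such expressions, and converges exponentially to $\langle F\rangle$, which is a function of $\mathbf r$ only. The operator

$$\mathcal RF=\int_0^\infty\big(e^{t\mathcal A}F-\langle F\rangle\big)\mathrm dt$$

preserves the class, and satisfies $\mathcal A\mathcal RF=\langle F\rangle-F$ and $\langle\mathcal RF\rangle=0$.

Set $\Phi_0\varphi=\varphi$ and $\Phi_{-1}=0$. For $n\ge1$ define recursively

$$\Lambda_n=\langle\mathcal B\Phi_{n-1}+\mathcal C\Phi_{n-2}\rangle,\qquad
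\Phi_n=\mathcal R\Big[\mathcal B\Phi_{n-1}+\mathcal C\Phi_{n-2}-\sum_{l=1}^{n-1}\Phi_{n-l}\Lambda_l\Big].\tag{3.1}$$

The $\Lambda_n$ are differential operators in $\mathbf r$. For $n\ge1$, both $\Lambda_n$ and $\Phi_n$ annihilate constants, and $\langle\Phi_n\varphi\rangle=0$. By induction, $\Phi_n\varphi$ has parity $(-1)^n$ and $\Lambda_n=0$ for odd $n$. With $\Phi=\sum_{n=0}^5\lambda^n\Phi_n$, comparison of powers of $\lambda$ gives

$$(\mathcal A+\lambda\mathcal B+\lambda^2\mathcal C)\,\Phi\varphi=\Phi\,(\lambda^2\Lambda_2+\lambda^4\Lambda_4)\varphi+O(\lambda^6).\tag{3.2}$$

The remainder is a polynomial in the fast variables, linear in finitely many derivatives of $\varphi$. Its average is therefore $O(\lambda^6)$ uniformly in time.

### 2. Relative diffusion

Let $F$ be linear in the fast variables, and let $\tilde F$ be its value at $\mathbf v_a=\mathbf w(\mathbf x_a)$. The derivatives of $F$ with respect to the fast variables are not random. Homogeneity, incompressibility and the independence of $\mathbf z$ give $\langle\mathbf N_{\mathbf k}\rangle=0$ and $\langle\mathbf w\cdot\nabla\mathbf w\rangle=0$. By the chain rule,

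$$\langle\mathcal BF\rangle=\sum_a\big\langle\mathbf w(\mathbf x_a)\cdot\nabla_a\tilde F\big\rangle=\sum_a\nabla_a\cdot\big\langle\mathbf w(\mathbf x_a)\tilde F\big\rangle,
\qquad\text{so that}\qquad\overline{\langle\mathcal BF\rangle}=0.\tag{3.3}$$

Apply this to $\Phi_1\varphi=\int_0^\infty e^{t\mathcal A}(\mathbf v_1-\mathbf v_2)\,\mathrm dt\cdot\nabla\varphi$. We obtain

$$\Lambda_2=\partial_i\big(D_{ij}+2\kappa\delta_{ij}\big)\partial_j,\qquad
D_{ij}(\mathbf r)=\int_0^\infty\langle\delta w_i(0)\,\delta w_j(t)\rangle\,\mathrm dt=\hat U_{ij}(0,0)-\hat U_{ij}(\mathbf r,0),\tag{3.4}$$

where $\delta\mathbf w=\mathbf w(\mathbf x_1)-\mathbf w(\mathbf x_2)$. The Stokes time has disappeared, because the filter equals one at zero frequency. The operator $\Lambda_2$ is symmetric and $\partial_iD_{ij}=0$, so there is no clustering at this order.

Since $2(1-\cos x)=(1-\cos x)^2+\sin^2x$, Eq. (2.4) shows that $D$ is a sum of squares of smooth vector fields. Hence $e^{T\Lambda_2}$ is the semigroup of a stochastic equation with smooth coefficients, and is bounded in each $C^n$ norm on bounded intervals of $T$ [15]. If $\kappa>0$, the Poincaré inequality and parabolic regularity show in addition that all derivatives of $e^{T\Lambda_2}\varphi$ decay exponentially.

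### 3. Estimate of the remainder

Suppose that $\langle F\rangle=0$. Because of the initial condition, $\mathrm E[e^{t\mathcal A}F](0)=0$, and Duhamel's formula reads

$$\mathrm EF(t)=\int_0^t\mathrm E\big[(\lambda\mathcal B+\lambda^2\mathcal C)e^{t'\mathcal A}F\big](t-t')\,\mathrm dt'.\tag{3.5}$$

The integrand decays exponentially in $t'$. This has three consequences, all uniform in $t$.

(a) If $\langle F\rangle=0$, and in particular if $F$ is odd, then $\mathrm EF=O(\lambda)$.

(b) If $F$ is even, then $\mathrm EF=m_t(\langle F\rangle)+O(\lambda^2)$. To see this, use Eq. (3.5) for $F-\langle F\rangle$ and apply (a) to the odd term $\mathcal Be^{t'\mathcal A}F$.

(c) If $F$ is linear, then $\mathrm EF=\lambda\int_0^tm_{t-t'}(\langle\mathcal Be^{t'\mathcal A}F\rangle)\,\mathrm dt'+O(\lambda^3)$. This follows by applying (a) and (b) inside Eq. (3.5).

Fix $T_0$, take $t\le T_0/\lambda^2$, and put $\psi_{t'}=e^{\lambda^2(t-t')\Lambda_2}\varphi$. Equation (3.2) and property (a) give

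$$\frac{\mathrm d}{\mathrm dt'}\mathrm E\,\Phi\psi_{t'}=\lambda^4m_{t'}(\Lambda_4\psi_{t'})+O(\lambda^6).$$

The initial value of $\mathrm E\,\Phi\psi_{t'}$ is $\overline{\psi_0}=\overline\varphi$. Integrating,

$$m_t(\varphi)-\overline\varphi=-\sum_{n=1}^5\lambda^n\,\mathrm E\,\Phi_n\varphi(t)+\lambda^4\int_0^tm_{t'}(\Lambda_4\psi_{t'})\,\mathrm dt'+O(\lambda^4).\tag{3.6}$$

We use this identity twice. First, (a) shows that its right hand side is $O(\lambda^2)$. Thus $m_t(\varphi)=\overline\varphi+O(\lambda^2)$ for every smooth $\varphi$.

Second, we insert this estimate in (c) and use Eq. (3.3), which gives $\mathrm E\,\Phi_1\varphi=O(\lambda^3)$. By (b) and (a), $\mathrm E\,\Phi_2\varphi=O(\lambda^2)$ and $\mathrm E\,\Phi_3\varphi=O(\lambda)$. The whole sum in Eq. (3.6) is therefore $O(\lambda^4)$. Replacing $m_{t'}$ by the box average in the integral also costs $O(\lambda^4)$. Hence

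$$m_t(\varphi)-\overline\varphi=\lambda^4\int_0^t\overline{\Lambda_4\psi_{t'}}\,\mathrm dt'+O(\lambda^4),\tag{3.7}$$

with a constant that does not depend on $t\le T_0/\lambda^2$. All the error terms contain derivatives of the test function. If $\kappa>0$, they decay exponentially in $\lambda^2(t-t')$, and the constant does not depend on $T_0$ either.

### 4. The source of the fluctuations

Only the box average of $\Lambda_4\varphi$ is needed. It can be read off from the behaviour at fixed $t$.

Let $\mathrm E'$ be the average over one particle at given flow history and initial field $\mathbf w$. Put $n_{\mathbf k}=\mathrm E'e^{i\mathbf k\cdot\mathbf x}$ and $q_{\mathbf k}=\mathrm E'[i\mathbf k\cdot\mathbf v\,e^{i\mathbf k\cdot\mathbf x}]$. Two particles are conditionally independent, so $m_t(e^{i\mathbf k\cdot\mathbf r})=\mathrm E|n_{\mathbf k}|^2$. Equation (2.3) gives exactly

$$\begin{aligned}
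\dot n_{\mathbf k}&=\lambda q_{\mathbf k}-\lambda^2\kappa k^2n_{\mathbf k},\\
\tau_S\dot q_{\mathbf k}+q_{\mathbf k}&=\sum_{\mathbf p}i\mathbf k\cdot\mathbf u_{\mathbf p}\,n_{\mathbf k+\mathbf p}+\lambda\tau_S\mathrm E'\big[(i\mathbf k\cdot\mathbf v)^2e^{i\mathbf k\cdot\mathbf x}\big]-\lambda^2\tau_S\kappa k^2q_{\mathbf k}.
\end{aligned}\tag{3.8}$$

For $\mathbf k\ne0$, both $n_{\mathbf k}$ and $q_{\mathbf k}$ vanish initially. The term $\mathbf p=-\mathbf k$ is absent by incompressibility.

At fixed $t$, and in the sense of all moments, the first equation gives $n_{\mathbf k}=O(\lambda)$. The second then gives $q_{\mathbf k}=O(\lambda)$, and the first improves to $n_{\mathbf k}=O(\lambda^2)$.

The field $\mathbf u$ differs by $O(\lambda)$ from the Gaussian field driven by the same noise, because their difference obeys a linear equation forced by $\lambda\mathbf N$. It follows that $\mathbf x=\mathbf x(0)+O(\lambda)$ and $\mathbf v=\mathbf w(\mathbf x(0),t)+O(\lambda)$. The right hand side of the second equation is thus $\lambda\tau_SQ_{\mathbf k}+O(\lambda^2)$, where

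$$Q=\partial_i\partial_j(w_iw_j)=\partial_jw_i\,\partial_iw_j,\qquad Q_{\mathbf k}=\overline{Q\,e^{i\mathbf k\cdot\mathbf x}}.$$

This is Maxey's invariant [1], evaluated on the filtered field. Integrating,

$$n_{\mathbf k}(t)=\lambda^2\tau_S\int_0^t\big(1-e^{-(t-t')/\tau_S}\big)Q_{\mathbf k}(t')\,\mathrm dt'+O(\lambda^3).\tag{3.9}$$

The process $Q$ is stationary, has zero mean, and decorrelates exponentially. For $\varphi=e^{i\mathbf k\cdot\mathbf r}$ we therefore have

$$\lim_{\lambda\to0}\lambda^{-4}m_t(\varphi)=t\,\overline{\Sigma\varphi}+O(1)\qquad(t\to\infty),$$

where, by Wick's theorem and Parseval's identity,

$$\Sigma(\mathbf r)=\tau_S^2\int_{-\infty}^\infty\langle Q(\mathbf r,t)Q(0,0)\rangle\,\mathrm dt
=2\tau_S^2\int\frac{\mathrm d\omega}{2\pi}\,\frac{\partial_j\partial_l\hat U_{im}\;\partial_i\partial_m\hat U_{jl}^*}{(1+\omega^2\tau_S^2)^2}.\tag{3.10}$$

By Eq. (3.7), the same limit equals $t\,\overline{\Lambda_4\varphi}+O(1)$. Dividing by $t$ and letting $t\to\infty$ gives $\overline{\Lambda_4\varphi}=\overline{\Sigma\varphi}$. Both sides vanish for constant $\varphi$, so the identity holds for all smooth $\varphi$.

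Substituting in Eq. (3.7) and using the symmetry of $\Lambda_2$, we reach the basic result. *Let $G(\mathbf r,T)$ be the solution of*

$$\partial_TG=(D_{ij}+2\kappa\delta_{ij})\,\partial_i\partial_jG+\Sigma,\qquad G(\mathbf r,0)=0.\tag{3.11}$$

*There is an integer $n$ such that, for every $T_0$, every smooth $\varphi$ and all $t\le\rho^2T_0$,*

$$\Big|\,\overline{\varphi\,\big[g(\cdot,t)-1-\rho^{-2}G(\cdot,t/\rho^2)\big]}\,\Big|\le C\rho^{-4}\|\varphi\|_{C^n},\tag{3.12}$$

*with $C$ independent of $\rho\ge1$, $t$ and $\varphi$. If $\kappa>0$, the bound holds for all times, and so extends to the steady state.*

The sweep does not enter $G$. It enters $C$ only polynomially in $\sigma$, since $\mathcal B$ is affine in $\sigma$ and the moment bounds do not depend on it.

## IV. The isotropic steady state

### 1. Infinite volume

Take $U_k=(2\pi/L)^dU(k)$, where $U\ge0$ is smooth with compact support away from $k=0$, and let $\gamma_k$ be smooth there. As $L\to\infty$, the sum in Eq. (2.4) becomes an integral. The functions $D_{ij}$ and $\Sigma$ stay bounded and converge locally uniformly.

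The solution of Eq. (3.11) then converges at fixed $T$. Indeed, its difference from the limiting solution obeys the same equation, with a bounded source that tends to zero locally uniformly. Writing this difference as an average over diffusion paths shows that it tends to zero.

Now set $\mathbf u_G=0$. The tensor $\hat U_{ij}$ is real and isotropic. In terms of the energy spectrum $E(k)$ of $\mathbf u$, its longitudinal component is

$$f(r,\omega)=\frac4d\int_0^\infty\frac{E(k)\,\gamma_k}{\gamma_k^2+\omega^2}\,j_d(kr)\,\mathrm dk,\qquad j_d(x)=\Gamma\big(\tfrac d2+1\big)\Big(\frac2x\Big)^{d/2}J_{d/2}(x).\tag{4.1}$$

The longitudinal diffusivity is $D(r)=f(0,0)-f(r,0)$. It is positive for $r>0$, because $j_d(x)<1$ for $x>0$.

### 2. Solution by quadrature

The source can be reduced as in Batchelor's calculation of the pressure covariance [16]. Put $\mathbf n=\mathbf r/r$, $\Pi_{ij}=\delta_{ij}-n_in_j$, $h=f'/(d-1)$ and $h_1=rh'+d\,h$, with primes denoting $r$ derivatives. Isotropy and incompressibility give

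$$\partial_l\hat U_{im}=f'\,n_in_mn_l+h_1\Pi_{im}n_l-h\,(\Pi_{il}n_m+\Pi_{ml}n_i).$$

The numerator in Eq. (3.10) equals $\partial_i\partial_jY_{ij}$, where

$$Y_{ij}=\partial_l\hat U_{im}\,\partial_m\hat U_{jl}=d(d-1)h^2n_in_j-2hh_1\Pi_{ij},\qquad
\partial_jY_{ij}=(d^2-1)\,r^{-d}(r^dh^2)'\,n_i.$$

Hence $\Sigma=r^{1-d}(r^{d-1}J)'$, with

$$J(r)=\frac{2(d+1)}{d-1}\,\tau_S^2\,\frac{(r^dM)'}{r^d},\qquad M(r)=\int\frac{\mathrm d\omega}{2\pi}\,\frac{f'(r,\omega)^2}{(1+\omega^2\tau_S^2)^2}.\tag{4.2}$$

On radial functions, $\Lambda_2G=r^{1-d}[r^{d-1}(D+2\kappa)G']'$. The steady solution with zero flux of pairs is therefore

$$G_\infty(r)=\frac{2(d+1)}{d-1}\,\tau_S^2\int_r^\infty\frac{(y^dM(y))'}{y^d\,[D(y)+2\kappa]}\,\mathrm dy.\tag{4.3}$$

We check that the dynamics selects this solution. The function $J$ is $O(r)$ at the origin and decays rapidly at infinity, while $D$ is bounded below by a multiple of $\min(r^2,1)$. Thus $G_\infty$ is square integrable, with at most a logarithmic singularity, and $(D+2\kappa)G_\infty'^2$ is bounded.

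The diffusion generated by $\Lambda_2$ does not reach the origin, so Itô's formula gives $G(\cdot,T)=G_\infty-e^{T\Lambda_2}G_\infty$. The semigroup is a self-adjoint contraction on $L^2$, and the last term converges to an invariant radial function. Such a function has zero Dirichlet integral, so it is constant, and hence zero. Therefore *$G(\cdot,T)\to G_\infty$ in $L^2$ as $T\to\infty$, for every $\kappa\ge0$.*

If $f$ does not depend on $\omega$, then $M=D'^2/(4\tau_S)$. For $D=(d-1)D_1r^\xi$ and $\kappa=0$, Eq. (4.3) gives

$$-rG_\infty'=\tfrac12(d+1)\,\xi^2(d+2\xi-2)\,D_1\tau_S\,r^{\xi-2}.\tag{4.4}$$

This is the linear dependence on the local Stokes number found in [8]. For $d=\xi=2$ it reproduces the known dimension deficit $24D_1\tau_S$ of smooth white-in-time flows [8,17].

## V. Concentration fluctuations in the inertial range

### 1. The crossover function

We set $\kappa=0$ and adopt the scaling of [4]:

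$$\gamma_k=\gamma_*k^{2/3},\qquad E(k)=\gamma_*^2k^{-5/3}\chi(k),\qquad\gamma_*=\rho\,C_{Kol}^{1/2}\,\bar\epsilon^{1/3}.\tag{5.1}$$

The physical spectrum $\lambda^2E$ is then $C_{Kol}\bar\epsilon^{2/3}k^{-5/3}\chi$. The cut-off $0\le\chi\le1$ is smooth, equals one on $[2k_0,1/\eta]$, and vanishes outside $[k_0,2/\eta]$. The natural variable is

$$s=\gamma_*\tau_Sr^{-2/3}=(S/r)^{2/3},\qquad S=(\gamma_*\tau_S)^{3/2}.$$

For $\chi=1$, Eq. (4.1) gives $f'=-(4/d)\,\gamma_*r^{1/3}m(\nu)$, with $\nu=\omega r^{2/3}/\gamma_*$ and

$$m(\nu)=-\int_0^\infty\frac{j_d'(x)\,\mathrm dx}{x^{4/3}+\nu^2}=\frac43\int_0^\infty\frac{[1-j_d(x)]\,x^{1/3}}{(x^{4/3}+\nu^2)^2}\,\mathrm dx.\tag{5.2}$$

The second form shows that $m$ is positive and strictly decreasing for $\nu\ge0$. The first shows that it is $O(\nu^{-2})$ at infinity. We shall use the standard Bessel integral [18]

$$\mu_d(y)\equiv\int_0^\infty\frac{1-j_d(x)}{x^{1+y}}\,\mathrm dx=-\frac{\Gamma(-y/2)\,\Gamma(d/2+1)}{2^{1+y}\,\Gamma(d/2+1+y/2)},\qquad0<\mathrm{Re}\,y<2.\tag{5.3}$$

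With $\alpha_d=\mu_d(4/3)=\frac34m(0)$, we have

$$D=\frac{4\alpha_d\gamma_*}{d}\,r^{4/3},\qquad M=\frac{16\gamma_*^3}{d^2}K(s),\qquad K(s)=\frac1\pi\int_0^\infty\frac{m(\nu)^2\,\mathrm d\nu}{(1+s^2\nu^2)^2}.\tag{5.4}$$

To justify the removal of the cut-offs, integrate Eq. (4.3) by parts:

$$G_\infty(r)=\frac{2(d+1)}{d-1}\tau_S^2\Big[-\frac{M(r)}{D(r)}+\int_r^\infty\frac MD\Big(\frac dy+\frac{D'}D\Big)\mathrm dy\Big].\tag{5.5}$$

In Eq. (4.1), use $|j_d'(x)|\le C\min(x,x^{-3/2})$, and the fact that $1-j_d$ is bounded away from zero for $x\ge2$. For small $k_0$ and $\eta$ this gives the following bounds, with constants independent of the cut-offs.

- For $r\le y\le1/k_0$: $\;M\le C$, $\;|D'|\le Cy^{1/3}$ and $D\ge y^{4/3}/C$.
- For $y>1/k_0$: $\;M\le C(k_0y)^{-3}$, $\;|D'|/D\le Ck_0(k_0y)^{-3/2}$ and $D\ge k_0^{-4/3}/C$.

The second range contributes $O(k_0^{4/3})$, and dominated convergence applies in the first. Thus $G_\infty$ has a limit as $k_0,\eta\to0$, independent of the shape of $\chi$, and Eq. (5.4) may be used to compute it.

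Changing variable from $y$ to $s'=(S/y)^{2/3}$ in Eq. (4.3), the limit is

$$\mathcal F_d(s)=\frac{12(d+1)}{d(d-1)\alpha_d}\int_0^ss'\Big[d\,K(s')-\frac23s'\frac{\partial K}{\partial s'}\Big]\mathrm ds'.$$

The $s'$ integral is elementary. We obtain the concentration correlation across the inertial range:

$$\boxed{\;g(r)-1\simeq\rho^{-2}\mathcal F_d(s),\qquad
\mathcal F_d(s)=\frac{6(d+1)\,s^2}{\pi d(d-1)\alpha_d}\int_0^\infty m(\nu)^2H(s\nu)\,\mathrm d\nu,\;}\tag{5.6}$$

$$H(y)=\frac d{1+y^2}+\frac43\,\frac{y^2}{(1+y^2)^2}.$$

Here $\simeq$ means that $\rho^2(g-1)\to\mathcal F_d$, in the sense of distributions on $r>0$. The limits are taken in the order $\rho\to\infty$, $L\to\infty$, $T\to\infty$, and $k_0,\eta\to0$.

### 2. Exponents

For $d\ge2$ the function $H$ is positive and strictly decreasing, so $\mathcal F_d/s^2$ has a negative derivative. On the other hand, $\mathcal F_d/s$ is a positive multiple of $\int_0^\infty m(y/s)^2H(y)\,\mathrm dy$, which has a positive derivative because $m$ decreases. Consequently, at every separation,

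$$\frac23<-\frac{\mathrm d\ln\mathcal F_d}{\mathrm d\ln r}<\frac43.\tag{5.7}$$

The same two representations give the limits, by monotone convergence. Using $H(0)=d$ and $\int_0^\infty H\,\mathrm dy=\pi(3d+2)/6$,

$$g(r)-1\simeq\begin{cases}
a_d\,C_{Kol}\,\bar\epsilon^{2/3}\tau_S^2\,r^{-4/3},&r\gg S,\\[2pt]
b_d\,\rho^{-1}C_{Kol}^{1/2}\,\bar\epsilon^{1/3}\tau_S\,r^{-2/3},&r\ll S,
\end{cases}\tag{5.8}$$

where

$$a_d=\frac{6(d+1)}{\pi(d-1)\alpha_d}\int_0^\infty m^2\,\mathrm d\nu,\qquad b_d=\frac{16(d+1)(3d+2)}{9d(d-1)}\,\alpha_d.\tag{5.9}$$

The value of $b_d$ agrees with Eq. (4.4) at $\xi=4/3$. Each of the two power laws is an upper bound for Eq. (5.6) at all $r$. A $-4/3$ law continued below $S$ overestimates the correlation by a factor that grows like $(S/r)^{2/3}$.

### 3. Amplitudes

From Eq. (5.2), for $0<\mathrm{Re}\,\zeta<2$,

$$\int_0^\infty\nu^{\zeta-1}m(\nu)\,\mathrm d\nu=\tfrac23\,\Gamma\big(\tfrac\zeta2\big)\,\Gamma\big(2-\tfrac\zeta2\big)\,\mu_d\big(\tfrac43-\tfrac23\zeta\big).$$

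Apply the Mellin–Parseval identity on the line $\zeta=\frac12+3ix$. The reflection formula for the gamma function gives

$$\int_0^\infty m^2\,\mathrm d\nu=\frac{3\pi^2}{16}\,\Gamma\big(\tfrac d2+1\big)^2\int_{-\infty}^\infty\frac{\mathrm dx}{\cosh\pi x\,\cosh3\pi x\;\big|\Gamma\big(\frac{d+3}2+ix\big)\big|^2}.\tag{5.10}$$

For $d=2$, we have $|\Gamma(\frac52+ix)|^2\cosh\pi x=\pi(\frac14+x^2)(\frac94+x^2)$. Partial fractions reduce the integral to the tabulated one [18]

$$\int_{-\infty}^\infty\frac{\mathrm dx}{(b^2+x^2)\cosh3\pi x}=\frac2b\sum_{n\ge0}\frac{(-1)^n}{n+3b+\frac12}.$$

This equals $4(1-\ln2)$ for $b=\frac12$, and $\frac43(\ln2-\frac7{12})$ for $b=\frac32$. Hence

$$a_2=\frac{3\,(43-48\ln2)}{16\,\alpha_2}\approx3.44,\qquad\alpha_2\approx0.530,\qquad b_2\approx11.3.\tag{5.11}$$

This value of $a_2$ replaces the coefficient $2.14$ in Eq. (1.1). (The integral $\alpha_2$ also occurs in Eq. (3.16) of [4], where half of its value is quoted.)

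For $d=3$, Eq. (5.10) gives $a_3=81\pi I/(64\alpha_3)$, with

$$I=\int_{-\infty}^\infty\frac{\tanh\pi x\;\mathrm dx}{x(1+x^2)(4+x^2)\cosh3\pi x}=\frac{I_0}4-\frac{I_1}3+\frac{I_2}{12},\qquad
I_b=\int_{-\infty}^\infty\frac{\tanh\pi x\;\mathrm dx}{(x+ib)\cosh3\pi x}.$$

Shifting the contour by $i$ picks up the poles at $i/6$, $i/2$ and $5i/6$:

$$I_b+I_{b+1}=\frac2{3\sqrt3}\Big[\frac1{b+1/6}-\frac1{b+5/6}\Big]-\frac2{3\pi(b+1/2)^2}.$$

The identity $\frac{\tanh x}{\cosh3x}=\frac23\frac{\sinh2x}{\cosh3x}-\frac13\frac{\sinh x}{\cosh^2x}$ reduces $I_0$ to two tabulated integrals [18]. It gives $I_0=\frac43\ln(2+\sqrt3)-8\mathsf G/(3\pi)$, where $\mathsf G$ is Catalan's constant. Therefore

$$a_3=\frac{81\pi}{64\,\alpha_3}\Big[\frac89\ln(2+\sqrt3)-\frac{16\,\mathsf G}{9\pi}-\frac{304}{231\sqrt3}+\frac{88}{81\pi}\Big]\approx2.10,\tag{5.12}$$

with $\alpha_3\approx0.452$ and $b_3\approx5.89$.

## VI. Rapidly settling particles

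Equations (3.11)–(3.12) hold for any settling velocity. Consider $d=3$ and $\kappa=0$, and let $u_G\to\infty$ after the infinite volume limit, at fixed $T/u_G$. In Eq. (2.4), substitute $k_3=y/u_G$ for the vertical wavenumber. Dominated convergence gives

$$u_G\hat U_{ij}(\mathbf r,\omega)\to2\pi\int\mathrm d^2k_\perp\,U(k_\perp)P_{ij}(\mathbf k_\perp)\,e^{i\mathbf k_\perp\cdot\mathbf r_\perp},\tag{6.1}$$

together with all its $\mathbf r$ derivatives, and with bounds uniform in $\omega$.

The limit depends neither on $\omega$ nor on the vertical separation. Its horizontal block is a two-dimensional isotropic solenoidal covariance. This reduction to a planar white-in-time flow is the one used for the viscous range in [11,13].

It follows that $u_GD_{ij}$ and $u_G^2\Sigma$ converge, and only the horizontal block enters the limit of Eq. (3.11). By the argument of section IV.1, $u_GG$ converges to the solution of the planar problem. Its steady state is Eq. (4.3) with $d=2$ and $M=D'^2/(4\tau_S)$. Since $U=E/(4\pi k^2)$ in three dimensions, the planar diffusivity is

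$$D(r_\perp)=\frac\pi{2u_G}\int_0^\infty E(k)\,[1-j_2(kr_\perp)]\,\frac{\mathrm dk}k.\tag{6.2}$$

For the spectrum (5.1), this tends to $\pi\gamma_*^2\mu_2(5/3)\,r_\perp^{5/3}/(2u_G)$ as the cut-offs are removed. The passage to the limit in Eq. (5.5) is as before. The bounds are now $|D'|\le C\min(y^{2/3},\,y^{-3/2}k_0^{-13/6})$ and $D\ge\min(y,1/k_0)^{5/3}/C$, and the range $y>1/k_0$ contributes $O(k_0^{1/3})$.

Equation (4.4) with $d=2$ and $\xi=5/3$ then gives $G_\infty=\frac{125}3\tau_SD/r_\perp^2$. Writing $u_G=a_G\tau_S$, with $a_G$ the acceleration of gravity, we find

$$g(\mathbf r)-1\simeq\frac{125\pi}6\,\mu_2(5/3)\,\frac{C_{Kol}\,\bar\epsilon^{2/3}}{a_G\,r_\perp^{1/3}}\approx39.9\,\frac{C_{Kol}\,\bar\epsilon^{2/3}}{a_G\,r_\perp^{1/3}}.\tag{6.3}$$

The fluctuations are columnar. Both the Stokes time and the eddy lifetimes have cancelled from their amplitude.

## VII. Ergodic properties

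The same estimates apply to the fluid velocity sampled by one particle. Set $\mathbf u_G=0$, return to the finite box, and let $p$ be an even polynomial. The bias with respect to spatial sampling is $\mathrm EF$, with $F=p(\mathbf u(\mathbf x))-\overline{p(\mathbf u)}$.

For one particle, translation invariance makes every Gaussian average a constant, which $\mathcal B$ and $\mathcal C$ annihilate. Equation (3.5) can therefore be iterated, with exponentially decaying kernels at each step. By parity, $\mathrm EF(t)=\lambda^2c(t)+O(\lambda^4)$ uniformly in $t$, with $c(t)$ independent of $\lambda$.

The coefficient is identified at fixed $t$. Expanding $p(\mathbf u(\mathbf x))$ in Fourier modes and using Eq. (3.9),

$$c(t)=\tau_S\int_0^t\big(1-e^{-(t-t')/\tau_S}\big)\big\langle p(\mathbf u(0,t))\,Q(0,t')\big\rangle\,\mathrm dt'.$$

The covariance $\langle u_l(0,t)\,\partial_jw_i(0,t')\rangle$ is a sum over $\mathbf k$ of an odd function, and vanishes. The Gaussian variables $\mathbf u(0,t)$ and $\nabla\mathbf w(0,t')$ are thus independent. Since $\langle Q\rangle=0$, we get $c(t)=0$, and uniformly in time

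$$\mathrm E\,p(\mathbf u(\mathbf x(t),t))-\mathrm E\,\overline{p(\mathbf u)}=O(\rho^{-4}).\tag{7.1}$$

A preference for less energetic regions, of relative size $\rho^{-2}\ln\rho$, was predicted in [4]. Equation (7.1) shows that no fixed band of scales produces a term of order $\rho^{-2}$.

## VIII. Conclusions

The following has been established for Olla's velocity field at large $\rho$.

i. The pair correlation obeys Eq. (3.11), with the source (3.10) and an error $O(\rho^{-4})$. This holds for any Stokes time, settling velocity and uniform Brownian sweep.

ii. For an isotropic flow, the steady state is the quadrature (4.3), for arbitrary smooth spectra and eddy lifetimes.

iii. For Kolmogorov scaling, the correlation is the function (5.6) of $r/S$. Its decay exponent is strictly between $2/3$ and $4/3$, and tends to these values for $r\ll S$ and $r\gg S$ respectively. The amplitudes are given by Eqs. (5.9), (5.11) and (5.12).

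iv. Rapidly settling particles in three dimensions obey the $-1/3$ law (6.3).

v. Without gravity, the even moments of the sampled velocity have no bias of order $\rho^{-2}$.

The order of the limits should be kept in mind. The constant in Eq. (3.12) is not claimed to be uniform in the box size or in the cut-offs. The regime of [4], in which large eddies sweep the scale $S$ faster than it decays, is represented here by the uniform velocity $\mathbf V$. In that representation the integral velocity is infinite, and so is the length $S_l$ at which the fluctuations are produced in [4]. Nevertheless $G$ is unchanged. The production is local in scale, as the convergence in section V.1 shows.

The scale $S_i=\rho^{-3}S$ shrinks to zero in our limit, so nothing is proved about the saturation of $g$ there. Extrapolating Eq. (5.8) to $S_i$ suggests $g-1$ of order one, where Eq. (1.1) would give order $\rho^2$.

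In real turbulence $\rho$ is of order one, and the amplitudes need not carry over. The exponents in Eq. (5.8) correspond dimensionally to concentration spectra $k^{1/3}$ and $k^{-1/3}$. These are also the two limits of the form $k^{1/3}/(1+\mathrm{const}\cdot k^{2/3})$ fitted to simulations in [9]. That paper attributes the change of slope to an effect nonlinear in the concentration, whereas here it comes from the filtering of the source by particle inertia. Measuring the time integral in Eq. (3.10) along trajectories would help to separate the two mechanisms.
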